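\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lb}{\underline{b}}
\newcommand{\ub}{\overline{b}}
\newcommand{\lV}{\underline{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}.}

\title{Vanishing Frictions and the Selection of Clustered Withdrawals\\ in Dynamic Bank Runs}
\author{Claude}
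\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the mean-field bank run model with a common state of Dianetti, Ferrari, Hu and Xing. They show that equilibria with Poisson withdrawal opportunities yield a frictionless equilibrium if they converge, and that at most one frictionless threshold equilibrium is regular. We establish convergence and existence, and find that the two equilibria are different. The frictionless game has a continuum of threshold equilibria. Only the lowest can satisfy smooth pasting, and it ignores latent fragility. As the intensity $\vartheta$ of opportunities grows, the equilibrium with frictions converges to another one, which we characterize by a control problem. For smooth discount rates, the thresholds converge at the exact rate $\vartheta^{-1/2}$, and a Stefan-type condition takes the place of smooth pasting.
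\end{abstract}

\section{Introduction}

A depositor who is ready to run need not run at once. While the others stay she may prefer to stay too, so a stock of run-prone depositors can grow unseen and later leave in a single cluster. \citet{DFHX}, henceforth DFHX, call this stock \emph{latent fragility} and study it in a mean-field game. Without aggregate risk the date of the cluster is indeterminate. To determine it, they add a common state and look for equilibria in which run-prone depositors leave when that state falls to a threshold.

Their main result (Proposition 5, with Propositions 7--9) has three parts. If depositors can withdraw only at Poisson times of intensity $\vartheta$, there is a unique threshold equilibrium. If these equilibria converge as $\vartheta\to\infty$ and the limiting threshold is locally Lipschitz, the limit is an equilibrium of the frictionless game. Finally, at most one frictionless threshold equilibrium is \emph{regular}, meaning that its threshold is locally Lipschitz and its value function is a classical solution with smooth pasting. DFHX check convergence numerically and leave the existence of a regular equilibrium open. Do the equilibria with frictions converge, and how fast? Is there a regular equilibrium, and is it their limit? Is the frictionless equilibrium unique when regularity is not imposed?

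We first describe the frictionless game (Proposition \ref{p:free}). It has a lowest and a highest equilibrium threshold. They differ whenever latent fragility is positive, and every level between them is attained by some equilibrium. Only the lowest can satisfy smooth pasting. It is the threshold of a depositor who expects no strategic withdrawals at all. For smooth discount rates it is regular, which settles the existence question.

We next prove that the equilibria with frictions converge, with no regularity hypothesis (Proposition \ref{p:select}). The limit is the derivative of the value of a control problem in which each run-prone depositor is assigned a uniformly distributed place in the queue. It is never the regular equilibrium. The convergence and uniqueness statements of DFHX therefore concern two different equilibria.

We then sharpen these results for smooth discount rates. The uniform distance between the threshold with frictions and its limit is of exact order $\vartheta^{-1/2}$ (Proposition \ref{p:rate}). The limiting value function has a kink at every boundary point with positive latent fragility, and we compute the size of the kink (Proposition \ref{p:stefan}).

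\medskip

The paper draws on three literatures. The first is dynamic coordination with timing frictions, surveyed by \citet{GMP}. Uniqueness at a fixed intensity is due to \citet{FP} and, in this model, to DFHX. We reuse their translation argument, because we need estimates that are uniform in the intensity. \citet{BFP01} show that vanishing frictions select the risk-dominant action when actions are reversible. Withdrawal is irreversible, so here the option value of waiting survives in the limit. Differential equations that switch at a Brownian threshold were studied by \citet{BFP98} and \citet{BB}.

The second is optimal stopping. Poisson stopping and its frictionless limit are analyzed for a single agent by \citet{DW} and \citet{Liang}, and our lower bound on the rate is a single-agent effect of this kind. The lowest equilibrium is an instance of the myopia principle of \citet{Leahy}; see \citet{Moretto} for simultaneous entry under positive externalities. Probabilistic proofs of Lipschitz boundaries and of $C^1$ value functions appear in \citet{DS} and \citet{DP}.

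The third is equilibrium selection in games with a continuum of players. Selection of a potential maximizer goes back to \citet{HS}, and is obtained in mean-field games by \citet{CD} and \citet{DJS}. Reading the master equation as a conservation law is an idea used by \citet{CDFP}, and \citet{Bertucci} passes to the limit in penalized stopping games under monotonicity. Our game has no potential in the usual sense, because withdrawals enter the discount rate. We obtain a recursive substitute by integrating the value function over the queue, a transformation in the spirit of \citet{Baiocchi}.

Section \ref{s:model} sets out the model. Section \ref{s:free} treats the frictionless game, Section \ref{s:select} treats selection, and Section \ref{s:concl} concludes. All proofs are in the appendices, and none relies on a result of DFHX.

\section{Model}\label{s:model}

\subsection{Depositors, Bank, and Payoffs}

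We use the model of Section 4.2 and Appendix B of DFHX. A unit mass of depositors receives a flow $r+\delta>0$ from a bank. Liquidity shocks force withdrawals at rate $\nu\ge0$. When a share $m$ has withdrawn, the bank fails at rate $\eta m$, where $\eta>0$, and then repays $\gamma\in[0,1)$ per dollar. Patient depositors never withdraw strategically, but they become impatient for good at rate $\theta>0$. Impatient depositors discount at rate $\beta(Z_t)$. The common state is
\[
Z_t=z+\mu t+\sigma B_t,\qquad \sigma>0,
\]
with generator $\cA=\mu\partial_z+\frac{\sigma^2}{2}\partial_{zz}$. Adapted means adapted to the augmented filtration of the Brownian motion $B$.

Let $\chi$ be the mass of impatient depositors still in the bank, that is, latent fragility, and let $h=m+\chi$. The state of the population is $x=(h,m)\in\cD:=\{0\le m\le h\le1\}$. Define
\[
h_t=1-(1-h)e^{-(\nu+\theta)t},\qquad m^0_t=1-(1-m)e^{-\nu t},\qquad x^0_t=(h_t,m^0_t).
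\]
Thus $h_t$ is exogenous, and $m^0_t$ is the withdrawn share in the absence of strategic withdrawals. Put
\[
q(z,m)=\nu+\beta(z)+\eta m,\qquad f(z,m)=r+\delta-\beta(z)-(1-\gamma)\eta m .
\]
Facing a withdrawn share $(m_t)$, an impatient depositor's net benefit from staying until $\tau$ is
\[
J(\tau;m)=\E\int_0^\tau e^{-\int_0^t q(Z_s,m_s)ds}f(Z_t,m_t)\,dt .
\]

\begin{assumption}\label{a:1}
The function $\beta$ is continuous and strictly decreasing. Its infimum and supremum satisfy $0<\beta_{\min}<r+\delta-(1-\gamma)\eta$, $\;r+\delta<\beta_{\max}<\infty$, and $r+\delta+(1-\gamma)\nu\ge\gamma\beta_{\max}$.
\end{assumption}

\begin{assumption}\label{a:2}
The function $\beta$ is $C^1$, and $\beta'$ is bounded and strictly negative.
\end{assumption}

Assumption \ref{a:1} is always in force. Assumption \ref{a:2} is used only where stated. As DFHX observe, integration by parts gives
\begin{equation}\label{e:dec}
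1-\gamma+J(\tau;m)=\E\Big[\int_0^\tau e^{-\int_0^tq}\big(r+\delta+(1-\gamma)\nu-\gamma\beta(Z_t)\big)dt+(1-\gamma)e^{-\int_0^\tau q}\Big].
\end{equation}
The integrand is positive. Hence $J$ is nonincreasing in $(m_t)$, and for given $(m_t)$ it is strictly increasing in $z$ unless $\tau=0$ almost surely.

\subsection{Threshold Equilibrium}

A \emph{threshold} is a continuous function $b:\cD\to\R$ that is nondecreasing in $h$ and $m$. A path $(m_t)$ is \emph{feasible} from $x$ if it is right-continuous, $m_{0-}=m$, $m_t\le h_t$, and $dm_t\ge\nu(1-m_t)dt$. It is \emph{quiet} on an interval if the last inequality is an equality there, so that in particular it has no jump there. For finite $\vartheta\ge0$, it is \emph{$\vartheta$-feasible} if $m_0=m$ and
\begin{equation}\label{e:ode}
\dot m_t=\nu(1-m_t)+\vartheta a_t(h_t-m_t),\qquad a_t\in[0,1].
\end{equation}
Here $a_t$ is the fraction of the impatient depositors with an opportunity at $t$ who use it. Every feasible path is called $\infty$-feasible.

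\begin{definition}[Flow]
A $(b,\vartheta)$-flow along a continuous path $\zeta$ is a $\vartheta$-feasible path with the following property.
\begin{enumerate}
\item If $\vartheta<\infty$: $\one\{\zeta_t<b(h_t,m_t)\}\le a_t\le\one\{\zeta_t\le b(h_t,m_t)\}$ for almost every $t$.
\item If $\vartheta=\infty$: the path is quiet on some interval $[t,t')$ whenever $\zeta_t>b(h_t,m_{t-})$, and $m_t=h_t$ whenever $\zeta_t<b(h_t,m_t)$.
\end{enumerate}
\end{definition}

By Lemma \ref{l:flow} in Appendix \ref{app:flows}, the flow along $Z$ exists and is almost surely unique. It equals $m^0$ until
\[
\tau_b:=\inf\{t\ge0: Z_t\le b(x^0_t)\},
\]
and if $\vartheta=\infty$ it then jumps to $h_{\tau_b}$. These are the dynamics used by DFHX. Write $W^b(x,z):=J(\tau_b;m^0)$.

\begin{definition}[Equilibrium]
\begin{enumerate}
\item In the game with intensity $\vartheta\in[1,\infty)$, let $Y_t$ be the value at $t$ of an impatient depositor who must wait for her next opportunity. An equilibrium is an adapted $\vartheta$-feasible process with $a_t=1$ when $Y_t<0$ and $a_t=0$ when $Y_t>0$.
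\item In the frictionless game, $b$ is an equilibrium threshold if, from every $(x,z)$, the time $\tau_b$ maximizes $J(\cdot\,;m)$ over all stopping times when $(m_t)$ is the $(b,\infty)$-flow.
\end{enumerate}
\end{definition}

In the second case the value function is $W^b$. It vanishes for $z\le b(x)$. It is positive for $z>b(x)$, as one sees from \eqref{e:dec} by using the stopping time of a slightly lower starting point. So $b$ is the optimal stopping boundary. We say that $b$ satisfies \emph{smooth pasting} if $\partial_zW^b(x,b(x)+)=0$ for every $x\in\cD$.

\subsection{Discussion of Assumptions}

\paragraph{Discount rates.} Assumption \ref{a:1} collects the complementarity and dominance conditions of DFHX, with continuity and positivity of $\beta$ made explicit. Their logistic example also satisfies Assumption \ref{a:2}.

\paragraph{Normalization.} The restriction $\vartheta\ge1$ is for convenience. Any other positive lower bound changes only constants.

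\section{Equilibrium Existence and Characterization}\label{s:free}

We begin with the frictionless game. A depositor who expects no strategic withdrawals has the value
\[
\lV(m,z):=\sup_\tau J(\tau;m^0).
\]

\begin{prop}[Frictionless equilibria]\label{p:free}
\begin{enumerate}
\item[(i)] There are equilibrium thresholds $\lb$ and $\ub$ such that every equilibrium threshold $b$ satisfies $\lb\le b\le\ub$. The threshold $\lb$ has value $\lV$, does not depend on $h$, and is strictly increasing in $m$. The threshold $\ub$ does not depend on $m$.
\item[(ii)] If $m<h$, then $\lb(x)<\ub(x)$. For every $x\in\cD$ and $\xi\in[\lb(x),\ub(x)]$ there is an equilibrium threshold with $b(x)=\xi$. Under Assumption \ref{a:2} it can be chosen Lipschitz.
\item[(iii)] No equilibrium threshold other than $\lb$ satisfies smooth pasting. Under Assumption \ref{a:2}, $\lb$ is Lipschitz, $\lV\in C^1([0,1]\times\R)$, and $\lV$ is a classical solution of
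\[
\nu(1-m)\partial_m\lV+\cA\lV-q\lV+f=0\quad\text{on }\{z>\lb\}.
\]
Hence exactly one equilibrium is regular in the sense of DFHX.
\end{enumerate}
\end{prop}

The multiplicity affects observed outcomes. Starting from $x=(0,0)$, the path $x^0_t$ has $m<h$ for all $t>0$. So if $z>\ub(0,0)$, a continuum of equilibria differ in the date of the first cluster.

In a single-agent problem, a kink at the boundary cannot be optimal, because by waiting an instant the agent gains when $Z$ moves up and loses little when it moves down. That deviation is not available at a cluster. A depositor who waits an instant finds that the others have gone, and they do not return if $Z$ recovers. Smooth pasting is thus an additional restriction. Part (iii) shows that it picks the latest run among threshold equilibria, in which the threshold does not respond to latent fragility.

\section{Selection of Clustered Withdrawals}\label{s:select}

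\subsection{The Vanishing-Friction Limit}

For a bounded continuous $\Phi:\cD\times\R\to\R$ and $\vartheta\in[1,\infty]$, define
\begin{equation}\label{e:M}
\cM_\vartheta\Phi(x,z):=\sup_{(m_t)}\E\int_0^\infty e^{-\int_0^t(\beta(Z_s)+\eta m_s)ds}\int_{m_t}^{h_t}\big[f(Z_t,y)-\eta\,\Phi(h_t,y,Z_t)\big]dy\,dt,
\end{equation}
where the supremum is over adapted $\vartheta$-feasible processes from $x$.

\begin{prop}[Selection]\label{p:select}
For each finite $\vartheta\ge1$ the game has a unique equilibrium $m^\vartheta$. It is the flow of a threshold $b^\vartheta$, with value function $V^\vartheta$.
\begin{enumerate}
\item[(i)] As $\vartheta\to\infty$, $b^\vartheta$ converges uniformly to an equilibrium threshold $b^*$ of the frictionless game, and $V^\vartheta\to V^*:=W^{b^*}$ locally uniformly. Along any sequence $\vartheta\to\infty$, almost surely, $m^\vartheta_t$ converges for almost every $t$ to the $(b^*,\infty)$-flow $m^*_t$.
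\item[(ii)] The equation $\Phi=\cM_\infty\Phi$ has a unique bounded continuous solution $\Phi^*$. We have $V^*=-\partial_m\Phi^*$ for $h>0$, and $m^*$ attains the supremum in $\cM_\infty\Phi^*$.
\item[(iii)] We have $b^*\ne\lb$. In particular, the limit does not satisfy smooth pasting.
\end{enumerate}
\end{prop}

The preliminary statement about finite $\vartheta$ is the Frankel--Pauzner result. Parts (i)--(iii) are new. The term $\int_m^hf(z,y)dy$ in \eqref{e:M} differs from the total flow payoff $\chi f(z,m)$ of the impatient depositors. It evaluates each of them at a withdrawn share that is uniform on $[m,h]$. This is what a depositor faces during a fast run, because her own opportunity is equally likely to fall anywhere in the queue. The term in $\Phi$ corrects for the effect of her place in the queue on the probability that the bank survives.

\subsection{Speed of Convergence}

\begin{prop}[Exact rate]\label{p:rate}
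Under Assumption \ref{a:2} there is a constant $C$ such that, for all large $\vartheta$,
\[
C^{-1}\vartheta^{-1/2}\le\max_{\cD}|b^\vartheta-b^*|\le C\vartheta^{-1/2},\qquad \sup_{\cD\times\R}|V^\vartheta-V^*|\le C\vartheta^{-1/2}.
\]
\end{prop}

The quantity $\vartheta^{-1/2}$ is the distance that the common state travels between two opportunities. The threshold of a single agent is already displaced by that much. Proposition \ref{p:rate} says that strategic complementarity does not worsen this order, however strong it is within Assumption \ref{a:1}. We do not claim that the bound on values is sharp.

\subsection{The Boundary Condition at a Cluster}

\begin{prop}[The kink]\label{p:stefan}
Under Assumption \ref{a:2}, $b^*$ and $V^*$ are Lipschitz, and the slope $S(x):=\partial_zV^*(x,b^*(x)+)$ exists and is continuous on $\cD$. It vanishes when $m=h$. When $m<h$, the derivative $\partial_mb^*$ exists, is continuous and strictly positive, and
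\begin{equation}\label{e:stefan}
\frac{\sigma^2}{2}\,S(x)=-\,\partial_mb^*(x)\int_m^hf\big(b^*(x),y\big)\,dy>0 .
\end{equation}
Moreover, $\lb(x)<b^*(x)<\ub(x)$ and $b^*(h,m)>b^*(m,m)$ whenever $m<h$.
\end{prop}

Equation \eqref{e:stefan} has the form of a Stefan condition, with $m$ in the role of time. It balances the small chance that $Z$ escapes upward before the run gathers speed against the loss from queuing if it does not. The last statement says that latent fragility strictly raises the selected threshold, although by less than in the most pessimistic equilibrium.

\section{Conclusion}\label{s:concl}

A common state does not by itself determine the timing of a run when depositors can leave at any instant. A common state combined with an arbitrarily small withdrawal friction does. The resulting threshold responds to latent fragility, so the economic message of DFHX holds for the selected equilibrium. It does not hold for the smooth-pasting equilibrium, and computations should use \eqref{e:M} or \eqref{e:stefan} instead. Our results are for two types with absorbing impatience. The argument uses the fact that the queue is one-dimensional, and selection with continuous private states remains open.

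\appendix
\numberwithin{equation}{section}

\section{Withdrawal flows}\label{app:flows}

Below, $C$ and $c_1$ are positive constants that may change from line to line and never depend on the intensities. We write $\bar q=\nu+\beta_{\max}+\eta$, and $\|\cdot\|$ for the supremum norm. The inequality $x'\le x+\eps$ is meant componentwise. A process has \emph{drift} $H$ if subtracting $\int_0^tH_sds$ from it leaves a martingale.

\begin{lem}\label{l:comp}
Let $(m_t)$ be a $(b,\vartheta)$-flow from $x$ along $\zeta$, and $(m'_t)$ a $(b',\vartheta')$-flow from $x'$ along $\zeta'$. Let $\eps\ge0$, $\vartheta'\le\vartheta$ and $x'\le x+\eps$. Suppose that
\begin{equation}\label{e:strict}
\zeta'_t-b'(y')>\zeta_t-b(y)\quad\text{for all }t\text{ and all }y,y'\in\cD\text{ with }y'\le y+\eps .
\end{equation}
Then $m'_t\le m_t+\eps$ for all $t$. For finite intensities, only the upper constraint on $a'$ and the lower constraint on $a$ are needed.
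\end{lem}

\begin{proof}
We have $h'_t\le h_t+\eps$. Suppose that $s=\inf\{t:m'_t>m_t+\eps\}$ is finite. Then $m'_{s-}\le m_{s-}+\eps$. By \eqref{e:strict}, either $\zeta'_s>b'(h'_s,m'_{s-})$ or $\zeta_s<b(h_s,m_{s-})$.

In the first case $m'$ is quiet on some $[s,s')$, and there $m'_t-m_t\le e^{-\nu(t-s)}\eps$. In the second case $\zeta_t<b(h_t,m_t)$ on some $[s,s')$. If $\vartheta=\infty$, then $m_t=h_t\ge m'_t-\eps$ on that interval. If $\vartheta<\infty$, then $a_t=1$, and $D=m'-m$ satisfies $\dot D\le-\nu D+\vartheta(\eps-D)$, so $D\le\eps$. Each case contradicts the definition of $s$.
\end{proof}

\begin{lem}\label{l:flow}
For every $(b,\vartheta,x,z)$ with $\vartheta\in[0,\infty]$, there is almost surely exactly one flow along $Z$. It is adapted, and $(h_t,m_{t-},Z_t)$ is strong Markov. Moreover:
\begin{enumerate}
\item[(i)] If $(b_n,\vartheta_n,x_n,z_n)\to(b,\vartheta,x,z)$, with $b_n\to b$ uniformly, then almost surely $m^n_t\to m_t$ for almost every $t$, and $\tau_{b_n}\to\tau_b$.
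\item[(ii)] For paths $z+\mu t+\sigma B_t$, Lemma \ref{l:comp} holds almost surely with a weak inequality in \eqref{e:strict}.
\item[(iii)] The flow equals $m^0$ on $[0,\tau_b)$. If $\vartheta=\infty$, then $m_{\tau_b}=h_{\tau_b}$ almost surely on $\{\tau_b<\infty\}$.
\end{enumerate}
\end{lem}

\begin{proof}
\step{1} \emph{Limits of flows are flows.} Let the data converge, with $\zeta^n\to\zeta$ locally uniformly. By Helly's theorem, a subsequence of flows $m^n$ converges to a feasible path $m$ at its continuity points. If $\vartheta<\infty$, the convergence is locally uniform, and a weak-$*$ limit of $a^n$ satisfies \eqref{e:ode} and the required constraints.

Let $\vartheta=\infty$ and $\zeta_t>b(h_t,m_{t-})$. Take a continuity point $s<t$ close to $t$, or $s=0-$ if $t=0$. The quiet path started from $m_s$ keeps $b$ strictly below $\zeta$ until some $t'>t$. For large $n$ the same holds for the $n$th data. So $m^n$, and hence $m$, is quiet from $s$ to $t'$. If instead $\zeta_t<b(h_t,m_t)$, there is $t'>t$ such that, for each $s\in(t,t')$ and large $n$, $\zeta^n<b_n(h^n,m^n)$ on $[s,t']$. There $\chi^n=h^n-m^n$ either vanishes or satisfies $\dot\chi^n\le\theta-\vartheta_n\chi^n$. Hence $\chi^n\to0$ on $(t,t')$, and $m_t=h_t$ by right-continuity.

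\step{2} \emph{Existence.} For finite $\vartheta$, solve \eqref{e:ode} with the delayed rule $a_t=\one\{\zeta_t\le b(h_t,m_{(t-1/n)^+})\}$ and pass to the limit as in Step 1. For $\vartheta=\infty$, take a limit of flows with finite intensity.

\step{3} \emph{Uniqueness.} Fix $x$. Let $I^+(\zeta)$ and $I^-(\zeta)$ be the largest and smallest values of $\int_0^\infty e^{-t}m_tdt$ over flows along $\zeta$. They are semicontinuous by Step 1, hence Borel. Let $u^\pm(z)=\E I^\pm(Z)$. Lemma \ref{l:comp} gives $u^+(z')\le u^-(z)\le u^+(z)$ for $z'>z$.

After time $t$, any flow along $Z$ is a flow from a state that is at least $x$. It therefore dominates every flow from $x$ along $Z_{t+\cdot}+\eps$, for any $\eps>0$. Applying this from $z+\eps$ gives $u^+(z+\eps)\ge e^{-t}\E u^+(Z_t+2\eps)$, where $Z_0=z$. Let $\eps\downarrow0$ and then $t\downarrow0$:
\[
u^+(z+)\ge\tfrac12\big(u^+(z+)+u^+(z-)\big).
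\]
So the nonincreasing function $u^+$ is continuous. Thus $u^+=u^-$ and $I^+=I^-$ almost surely. Fix one limit of flows along $Z+1/n$. It is a flow, every flow dominates it, and all flows have the same integral. So they all coincide.

\step{4} By uniqueness the adapted approximations of Step 2 converge, so the flow is adapted. Uniqueness also gives the strong Markov property and, with Step 1, the convergence of flows in (i). Part (ii) follows by replacing $\zeta'$ with $\zeta'+1/n$. Finally, $b(x^0_t)$ is nondecreasing, and $Z$ falls below $Z_{\tau_b}$ immediately after $\tau_b$. This gives the convergence of hitting times and (iii).
\end{proof}

The $(b,\infty)$-flow is indeed the share generated by the individual threshold rule. Fix $t$, and let $\ell(s)=1-(1-h_s)e^{-\nu(t-s)}$ for $s\le t$. This is the mass that is impatient or gone at $s$, or leaves exogenously by $t$. It is strictly increasing in $s$ if $h<1$. By (iii), almost surely $m_t\ge\ell(s)$ if the threshold is met during $[s,t]$, and $m_t\le\ell(s)$ otherwise. So the mass that has left by $t$ is $m_t$.

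We also need standard Brownian estimates. Let $X_t=d+\mu't+\sigma B_t$, with $d>0$ and $\mu'$ in a bounded set, and let $\tau$ be its hitting time of $0$. On $\{\tau>t\}$, $X_t$ has the density
\[
p_t(y)=(2\pi\sigma^2t)^{-1/2}e^{-(y-d-\mu't)^2/(2\sigma^2t)}\big(1-e^{-2dy/(\sigma^2t)}\big),\qquad y>0 .
\]
Hence, for $t\le1$,
\begin{equation}\label{e:kill}
p_t\le \frac{Cd}{t},\qquad \P(\tau>t)\le\frac{Cd}{\sqrt t},\qquad \P\big(\tau>t,\ \sqrt t\le X_t\le2\sqrt t\big)\ge\frac{c_1d}{\sqrt t}\ \text{ if }d\le\sqrt t .
\end{equation}
For fixed $\rho,T>0$, the exit time $\tau^\rho$ from $(0,\rho)$ satisfies
\begin{equation}\label{e:hopf}
\E[\tau^\rho\wedge T]\ge\E\int_0^{\tau^\rho}e^{-t/T}dt\ge c_1d\qquad\text{for }d\le\rho/2 .
\end{equation}

\section{Finite withdrawal intensity}\label{app:finite}

\subsection{A game with two intensities}

It is useful to let the population withdraw with intensity $\vartheta\in[0,\infty]$ while the depositor herself has opportunities with intensity $k\in[1,\infty)$. The game in the text is the case $k=\vartheta$.

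Fix an adapted process $(m_t)$ with values in $[0,1]$. Conditioning on the next opportunity shows that her value is the unique bounded solution of the contraction
\[
Y_t=\E_t\int_t^\infty e^{-\int_t^s(q+k)}\big(f+kY_s^+\big)ds .
\]
Thus $Y$ is continuous and has drift $-(f-qY+kY^-)$. Moreover, $Y_0=\max_a\E\int_0^\infty e^{-\int_0^t(q+ka)}f\,dt$ over adapted $a\in[0,1]$, and the maximum is attained at $a=\one\{Y\le0\}$. Each such payoff is an average of payoffs $J(\tau;m)$. Taking $a\equiv1$ and using $f\ge-(1-\gamma)q$ gives the two lower bounds in
\begin{equation}\label{e:bounds}
-\frac{\|f\|}{k}\le Y\le\frac{\|f\|}{\beta_{\min}},\qquad 1-\gamma+Y\ge c_0:=\frac{1-\gamma}{1+\bar q}.
\end{equation}
If $Y'$ is the value for $(Z',m')$ with the same $k$, subtracting the drifts gives
\begin{equation}\label{e:pert}
\begin{gathered}
Y'_0-Y_0=\E\int_0^\infty e^{-\int_0^tR_sds}G_t\,dt,\\
G=\big(\beta(Z)-\beta(Z')\big)(1+Y)-\eta(m'-m)(1-\gamma+Y),
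\end{gathered}
\end{equation}
for an adapted $R$ with $\beta_{\min}\le R\le\bar q+k$.

There are constants $z_-<z_+$, independent of $k$ and $(m_t)$, such that
\begin{equation}\label{e:dom}
Y_t<0\ \text{ if }Z_t\le z_-,\qquad Y_t>0\ \text{ if }Z_t\ge z_+ .
\end{equation}
For the second claim, $Y_0\ge J(\infty;1)$, which is positive for large $z$. For the first, choose $z_1$ and $\eps_0>0$ with $f(z,0)\le-\eps_0$ for $z\le z_1$. Take a smooth $\phi\ge0$ that vanishes on some $(-\infty,z_0]$, equals $\|f\|/\beta_{\min}$ on $[z_1,\infty)$, and has $|\cA\phi|\le\eps_0$. Then $\cA\phi-q\phi+f\le0$, so $Y_0\le\phi(z)$. By \eqref{e:pert}, $Y_0$ is at most the value for $m\equiv0$, which is strictly increasing in $z$. So any $z_-<z_0$ works.

Let $V^b_{\vartheta,k}(x,z)$ be $Y_0$ when $(m_t)$ is the $(b,\vartheta)$-flow, so that $Y_t=V^b_{\vartheta,k}(h_t,m_{t-},Z_t)$. By Lemma \ref{l:flow} and \eqref{e:pert}, this function is continuous in $(b,\vartheta,x,z)$, strictly increasing in $z$, and nonincreasing in $b$ and $x$. Its zero in $z$ defines a threshold $Tb=T_{\vartheta,k}b$ with values in $[z_-,z_+]$. The map $T$ preserves order, and $Tb(x)$ is continuous in $(b,\vartheta)$.

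\begin{lem}\label{l:fixed}
\begin{enumerate}
\item[(i)] The map $T_{\vartheta,k}$ has a unique fixed point $b_{\vartheta,k}$. It is continuous in $\vartheta\in[0,\infty]$, and $b\le T_{\vartheta,k}b$ implies $b\le b_{\vartheta,k}$.
\item[(ii)] All the $b_{\vartheta,k}$ lie in one compact set $\cK$ of thresholds, and their value functions $V_{\vartheta,k}$ are uniformly equicontinuous. Under Assumption \ref{a:2}, the elements of $\cK$ and the functions $V_{\vartheta,k}$ have a common Lipschitz constant.
\item[(iii)] For finite $\vartheta\ge1$, the flow of $b^\vartheta:=b_{\vartheta,\vartheta}$ is the only equilibrium of the game with intensity $\vartheta$.
\end{enumerate}
\end{lem}

\begin{proof}
\step{1} \emph{Translation.} Raising $b$ and $z$ by the same $c>0$ leaves the flow unchanged and strictly raises the value. Hence $T(b+c)<Tb+c$. Suppose that $b_1\le Tb_1$, $Tb_2\le b_2$ and $c=\max(b_1-b_2)>0$. Then
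\[
b_1\le Tb_1\le T(b_2+c)<Tb_2+c\le b_2+c
\]
everywhere, which is impossible at a maximizer. So $b_1\le b_2$.

\step{2} \emph{An invariant compact set.} Let $I=[z_--1,z_++1]$ and $\kappa(c)=\min_{z\in I}(\beta(z)-\beta(z+c))$, which is positive for $c>0$. Take a smooth $\phi:\R\to[0,1]$ equal to $0$ on $[z_-,z_+]$ and to $1$ outside $I$. Put
\[
C_1=\eta\Big(1+\frac{\|f\|}{\beta_{\min}}\Big),\qquad K=\frac{C_1}{c_0}\Big(1+\frac{\|\cA\phi\|}{\beta_{\min}}\Big).
\]
Let $\cK$ consist of the thresholds with values in $[z_-,z_+]$ such that, for every $c>0$, $b(x')\le b(x)+c$ whenever $x'\le x+\kappa(c)/K$. It contains the constants $z_\pm$, and it is compact by the Arzel\`a--Ascoli theorem.

Let $b\in\cK$, $\eps=\kappa(c)/K$ and $x'\le x+\eps$. By Lemma \ref{l:flow}(ii), the flows from $(x,z)$ and $(x',z+c)$ satisfy $m'\le m+\eps$. So in \eqref{e:pert} we have $G\ge c_0K\eps\one_I(Z)-C_1\eps$. The function $\psi=-C_1\eps\phi/\beta_{\min}$ satisfies $(R\psi-\cA\psi)(Z)\le G$, both on $I$ and off $I$. By It\^o's formula,
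\begin{equation}\label{e:slide}
V^b_{\vartheta,k}(x',z+c)-V^b_{\vartheta,k}(x,z)\ge\E\int_0^\infty e^{-\int_0^tR}(R\psi-\cA\psi)(Z_t)\,dt=\psi(z).
\end{equation}
At $z=Tb(x)$ we have $\psi(z)=0$. Hence $Tb(x')\le Tb(x)+c$, that is, $Tb\in\cK$.

The sequences $T^nz_+$ and $T^nz_-$ are monotone in $\cK$, so they converge uniformly to fixed points. With Step 1 this gives existence, uniqueness and the comparison in (i). Continuity in $\vartheta$ follows from compactness and uniqueness. Under Assumption \ref{a:2}, $\kappa(c)\ge c_1c$ for $c\le1$, so $\cK$ is uniformly Lipschitz.

\step{3} \emph{Regularity of values.} Let $V=V_{\vartheta,k}$. By \eqref{e:bounds}, the drift of $Y$ is bounded uniformly in $k$. Since $V$ is nonincreasing in $x$,
\[
V(x,z)\le\E V(h_t,m_{t-},Z_t)+Ct\le\E V(x,Z_t)+Ct .
\]
Thus any mollification $v$ of $V(x,\cdot)$ satisfies $\cA v\ge-C$ and $v'\ge0$. Integrating the first inequality gives $v'(z)\le C(1+v'(y))$ for $y\in[z,z+1]$. Integrating in $y$ gives $v'\le C$, because $v$ is bounded. So $V$ is uniformly Lipschitz in $z$. Together with \eqref{e:slide} and $\psi\ge-C\eps$, this proves (ii).

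\step{4} \emph{Iterated dominance.} The flow of $b^\vartheta$ is an equilibrium, because $Y_t$ has the sign of $Z_t-b^\vartheta(h_t,m_t)$. Consider any equilibrium, and suppose that $a_t=0$ whenever $Z_t>b(h_t,m_t)$. By \eqref{e:dom} this holds for $b=z_+$. By Lemmas \ref{l:comp} and \ref{l:flow}, after any time $t$ the withdrawn share is at most the $(b,\vartheta)$-flow from the current state. So $Y_t\ge V^b_{\vartheta,\vartheta}(h_t,m_t,Z_t)$, and $a_t=0$ whenever $Z_t>Tb(h_t,m_t)$. Iterating gives $a_t=0$ above $b^\vartheta$. Starting from $z_-$ gives $a_t=1$ below $b^\vartheta$ in the same way.
\end{proof}

Before $\tau_{b_{\vartheta,k}}$ the flow is $m^0$ and $Y>0$. At that time $Y=0$, unless the time is zero. With \eqref{e:bounds}, this gives
\begin{equation}\label{e:pos}
V_{\vartheta,k}^+=W^{b_{\vartheta,k}},\qquad V^-_{\vartheta,k}\le\|f\|/k .
\end{equation}

\begin{lem}\label{l:limit}
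Let $k_n\to\infty$, let $\vartheta_n\in[0,\infty]$ be arbitrary, and suppose that $b_n=b_{\vartheta_n,k_n}\to b$. Then $b$ is an equilibrium threshold of the frictionless game, and $V_{\vartheta_n,k_n}\to W^b$ locally uniformly. If every $\vartheta_n$ is zero, then $W^b=\lV$.
\end{lem}

\begin{proof}
Convergence of values follows from \eqref{e:pos}, Lemma \ref{l:flow}(i) and equicontinuity. Let $m^n$ be the $(b_n,\vartheta_n)$-flow and $Y^n$ the corresponding value process. Then $e^{-\int_0^tq}Y^n_t+\int_0^te^{-\int_0^sq}f\,ds$ is a bounded supermartingale. So for every stopping time $\tau$,
\[
J(\tau;m^n)\le V_{\vartheta_n,k_n}(x,z)+\|f\|/k_n .
\]
The $(b_n,\infty)$-flow dominates $m^n$ and converges to the $(b,\infty)$-flow $m$. Hence $J(\tau;m)\le W^b(x,z)=J(\tau_b;m)$. If $\vartheta_n=0$, the flow is $m^0$, and the display gives $J(\tau;m^0)\le W^b(x,z)$.
\end{proof}

\begin{lem}\label{l:gain}
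Let $b,b'$ be thresholds with $W^b,W^{b'}\ge0$ and $b'\le b+c$, where $c\ge0$. Let $x=(h,m)$ and $x'=(h,m')$ with $m'\le m$. Then
\begin{equation}\label{e:gain}
W^{b'}(x',z+c)-W^b(x,z)\ge\E\int_0^{\tau_b}e^{-\bar qt}\Big[\beta(Z_t)-\beta(Z_t+c)+(1-\gamma)\eta(m-m')e^{-\nu t}\Big]dt .
\end{equation}
Under Assumption \ref{a:2}, if $b\in\cK$, $c\le z_+-z_-$, and $z$ is below a fixed bound, the right side is at least $c_1(c+m-m')(z-b(x))^+$.
\end{lem}

\begin{proof}
Up to $\tau_b$, the process $W^b(x^0_t,Z_t)$ has drift $-(f-qW^b)$. The same holds for $W^{b'}$ along the path from $(x',z+c)$, whose hitting time is no earlier. At $\tau_b$ the difference is nonnegative. Subtract the drifts as in \eqref{e:pert} and use $W^b\ge0$. For the last claim, $b(x^0_t)\le b(x)+Ct$ and $\beta'$ is bounded away from zero on compact sets, so \eqref{e:hopf} applies.
\end{proof}

\subsection{A conservation law}

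Now let $k=\vartheta<\infty$ and $V=V^\vartheta:=V_{\vartheta,\vartheta}$. Define
\[
U(x,z)=\int_m^hV(h,y,z)\,dy,\qquad P(x,z)=\vartheta(h-m)V^-(x,z),\qquad F(x,z)=\int_m^hf(z,y)\,dy .
\]
By \eqref{e:pos}, $0\le P\le\|f\|(h-m)$, and $P=0$ for $z\ge b^\vartheta(x)$. Write $n_t=1-(1-h)e^{-\nu t}$.

\begin{lem}\label{l:cons}
The process $U(x^0_t,Z_t)$ has drift $H(x^0_t,Z_t)$, where
\begin{equation}\label{e:H}
H=-F+\int_m^h\big(\beta(z)+\eta y\big)V(h,y,z)\,dy-P+\theta(1-h)V(h,h,z).
\end{equation}
\end{lem}

\begin{proof}
The functions $U$ and $H$ are bounded and continuous. By Dynkin's formula for the weak generator, it suffices to show that $t^{-1}(\E U(x^0_t,Z_t)-U(x,z))$ is bounded uniformly in $(t,x,z)$ and tends to $H$ as $t\downarrow0$.

Let $v(y)=V(h,y,z)$ and $v_t(y)=V(h_t,y\wedge h_t,Z_t)$. These are continuous and nonincreasing. Let $y^0_t=1-(1-y)e^{-\nu t}$, and let $y_t$ be the equilibrium flow from $(h,y)$. A change of variables gives
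\[
U(x^0_t,Z_t)=e^{-\nu t}\int_m^hv_t(y_t)\,dy+e^{-\nu t}\,tD_t([m,h])+\int_{n_t}^{h_t}v_t(y)\,dy,
\]
where $D_t(I)=t^{-1}\int_I[v_t(y^0_t)-v_t(y_t)]dy$. By the drift of $Y$, the expectation of the first term is
\[
U-t\Big(\nu U+\int_m^h(f-qv+\vartheta v^-)\,dy\Big)+o(t).
\]
The expectation of the third term is $t\theta(1-h)v(h)+o(t)$. Both remainders are uniformly $O(t)$.

For $I=[y_1,y_2]$ and a constant $\alpha\ge0$, the integral
\[
t^{-1}\int_I\big[v_t(y^0_t)-v_t(y^0_t+\alpha t)\big]dy
\]
telescopes. It is bounded by $C\alpha$ for $t\le1$ and tends almost surely to $\alpha(v(y_1)-v(y_2))$. By monotonicity of $v_t$, bounds on $(y_t-y^0_t)/t$ over $I$ therefore give bounds on $D_t(I)$. We have the following three bounds.
\begin{itemize}
\item Always $0\le y_t-y^0_t\le\vartheta t$. So $D_t$ is uniformly bounded, and the interval $\{|v|\le\eps\}$ contributes at most $2\vartheta\eps$ in the limit.
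\item On $\{v\ge\eps\}$ we have $y_t=y^0_t$ for all small $t$, uniformly in $y$.
\item On $\{v\le-\eps\}$ we have $a=1$ for all small $t$, so $y_t-y^0_t=\vartheta(h-y)t+O(t^2)$ uniformly in $y$.
\end{itemize}
Partition the last set into short intervals, refine the partition, and let $\eps\downarrow0$. This gives, almost surely and boundedly,
\[
D_t([m,h])\to\vartheta\int_m^h(h-y)\,dv^-(y)=\vartheta\int_m^hv^-dy-P(x,z).
\]
Adding the three terms gives \eqref{e:H}.
\end{proof}

Let $\cL=(\nu+\theta)(1-h)\partial_h+\nu(1-m)\partial_m+\cA$ be the generator of $(x^0_t,Z_t)$. The lemma gives $\cL U=H$ in distributions on the interior of $\cD\times\R$. Differentiating in $m$ yields
\begin{equation}\label{e:cons}
\cL V-qV+f=\partial_mP .
\end{equation}
Applying the lemma from $(h,m)$ and from $(h,h)$ and subtracting, we also find that $\int_{m^0_t}^{n_t}V(h_t,y,Z_t)dy$ has drift
\begin{equation}\label{e:strip}
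-\int_{m^0_t}^{n_t}\Big[f(Z_t,y)-\big(\beta(Z_t)+\eta y\big)V(h_t,y,Z_t)\Big]dy-P(h_t,m^0_t,Z_t)+P(h_t,n_t,Z_t).
\end{equation}

\begin{lem}\label{l:queue}
Under Assumption \ref{a:2}, with $\eps=\vartheta^{-1/2}$ and $z\le b^\vartheta(x)$,
\[
\Big|\vartheta V^\vartheta(x,z)-f\Big(z,\frac{h+m}{2}\Big)\Big|\le C\Big(\eps+e^{-(b^\vartheta(x)-z)/(C\eps)}\Big).
\]
\end{lem}

\begin{proof}
Let $\tau$ be the first time that $Z$ reaches the constant level $b^\vartheta(x)$. The threshold can only rise, so $a_t=1$ for $t<\tau$, and $-\|f\|/\vartheta\le Y_\tau\le0$. Hence
\begin{equation}\label{e:below}
V^\vartheta(x,z)=\E\Big[\int_0^\tau e^{-\int_0^t(q+\vartheta)}f(Z_t,m_t)\,dt+e^{-\int_0^\tau(q+\vartheta)}Y_\tau\Big].
\end{equation}
For $t<\tau$, \eqref{e:ode} gives $|m_t-(h-\chi e^{-\vartheta t})|\le Ct$. So $e^{-\int_0^tq}f(Z_t,m_t)$ differs from $f(z,h-\chi e^{-\vartheta t})$ by at most $C(t+|Z_t-z|)$. After multiplication by $\vartheta$, this contributes at most $C\eps$. Next,
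\[
\vartheta\int_0^\infty e^{-\vartheta t}f(z,h-\chi e^{-\vartheta t})\,dt=f(z,h-\chi/2).
\]
The remaining error is at most $C\,\E e^{-\vartheta\tau}$, and $\E e^{-\vartheta\tau}=\exp\{-(b^\vartheta(x)-z)(\sqrt{\mu^2+2\sigma^2\vartheta}-\mu)/\sigma^2\}$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition \ref{p:free}}

\step{1} \emph{The extreme thresholds.} By Lemma \ref{l:limit}, every limit point of $b_{0,k}$ as $k\to\infty$ is an equilibrium threshold with value $\lV$. A value determines its threshold. So $b_{0,k}$ converges to a limit $\lb\in\cK$, which does not depend on $h$. Every flow dominates $m^0$, so every equilibrium threshold $b$ has $W^b\le\lV$. Hence $b\ge\lb$.

For any equilibrium threshold $b$, we have $V^b_{\infty,k}\le W^b$, so $b\le T_{\infty,k}b$. Lemma \ref{l:fixed}(i) gives $b\le b_{\infty,k}$. Every limit point of $b_{\infty,k}$ is thus an equilibrium threshold that dominates all others. So $b_{\infty,k}$ converges to the highest equilibrium threshold $\ub\in\cK$.

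At $z=b_{\infty,k}(h,m)$, the flow from $(h,m)$ jumps to $h$ at time zero, and so coincides with the flow from $(h,h)$. Hence $V_{\infty,k}(h,h,z)=0$, that is, $z=b_{\infty,k}(h,h)$. It follows that $\ub$ does not depend on $m$.

\step{2} \emph{Strict monotonicity.} Suppose that $\lb=\xi$ on $[m_1,m_2]$ with $m_1<m_2$. From $m=(m_1+m_2)/2$, the boundary $\lb(m^0_t)$ is constant for a positive time. By \eqref{e:gain} with $c=0$ and \eqref{e:hopf}, we get $\lV(m',\xi+d)\ge c_1d$ for $d\le1$, uniformly in $m'\in[m_1,(3m_1+m_2)/4]$. Starting from $(m_1,\xi)$, wait for a short time $t$ and then act optimally. This yields at least $c_1\sqrt t-Ct>0$, contradicting $\lV(m_1,\xi)=0$. This proves (i).

\step{3} \emph{The continuum.} If $m<h$, then $\lb(h,m)<\lb(h,h)\le\ub(h,h)=\ub(h,m)$. Let $\xi\in(\lb(x),\ub(x))$. For large $k$ we have $b_{0,k}(x)<\xi<b_{\infty,k}(x)$. By continuity there is $\vartheta_k$ with $b_{\vartheta_k,k}(x)=\xi$. By Lemma \ref{l:limit}, any limit point of these thresholds is an equilibrium threshold in $\cK$ with $b(x)=\xi$. This proves (ii).

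\step{4} \emph{Smooth pasting forces $b=\lb$.} Let $b$ be an equilibrium threshold with smooth pasting. Fix $x$, and put $w(t,z)=W^b(x^0_t,z)$ and $\xi(t)=b(x^0_t)$. The function $w$ is bounded, nonnegative and continuous.

The monotone function $\xi$ is differentiable at almost every $t$. Just after such a time it lies below a line through $(t,\xi(t))$. If $f(\xi(t),m^0_t)>0$, then $f$ is bounded below by a positive constant in a small strip above that line. Then \eqref{e:hopf} and $w\ge0$ give $w(t,\xi(t)+d)\ge c_1d$ for small $d$, contrary to smooth pasting. By continuity and monotonicity in $z$, it follows that $f(z,m^0_t)\le0$ whenever $z\le\xi(t)$.

We claim that $(\partial_t+\cA)w-qw+f\le0$ in the viscosity sense for $t>0$. Above $\xi$ this follows from the drift of $W^b$. Let a smooth $\varphi$ touch $w$ from below at a point with $z\le\xi(t)$. Smooth pasting gives $\partial_z\varphi=0$. Since $w$ vanishes at lower $z$ and at later $t$, we also have $\partial_{zz}\varphi\le0$ and $\partial_t\varphi\le0$. As $f\le0$ at this point, the claim follows.

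By the comparison principle for the heat equation, applied with the bounded continuous source $f-qw$, the process $w(t,Z_t)+\int_0^t(f-qw)ds$ is a supermartingale. Discounting and optional stopping give $w(0,z)\ge J(\tau;m^0)$ for all $\tau$. So $W^b=\lV$ and $b=\lb$.

\step{5} \emph{Regularity of $\lb$.} Let Assumption \ref{a:2} hold. Then $\lb\in\cK$ is Lipschitz. Write $p=(m,z)$, $j(\tau,p)=J(\tau;m^0)$, and $\tau(p)=\tau_{\lb}$. By dominated convergence, $j$ is differentiable in $p$, and $\nabla_pj$ is continuous in $p$ and under almost sure convergence of $\tau$. By Lemma \ref{l:flow}(i), $\tau(p')\to\tau(p)$ almost surely as $p'\to p$. The inequalities
\[
j(\tau(p),p')-j(\tau(p),p)\le\lV(p')-\lV(p)\le j(\tau(p'),p')-j(\tau(p'),p)
\]
then show that $\lV$ is $C^1$, with gradient $\nabla_pj(\tau(p),p)$. This vanishes when $\tau(p)=0$, which is smooth pasting.

Above $\lb$, the function $w(t,z)=\lV(m^0_t,z)$ is a continuous probabilistic solution of $(\partial_t+\cA-q)w+f=0$, whose coefficients are Lipschitz. By interior parabolic regularity it is a classical solution, up to $t=0$. This gives the stated equation and the continuity of $\partial_{zz}\lV$. \qed

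\subsection{Proof of Proposition \ref{p:select}}

The statement for finite $\vartheta$ is Lemma \ref{l:fixed}(iii).

\step{1} \emph{A potential.} With $V=V^\vartheta$, define
\[
\Psi(h,z)=\E\int_0^\infty e^{-\int_0^t(\beta(Z_s)+\eta h_s)ds}\,\theta(1-h_t)V(h_t,h_t,Z_t)\,dt,\qquad\Phi^\vartheta=U+\Psi .
\]
The functions $\Phi^\vartheta$ are continuous and uniformly bounded, and $\partial_m\Phi^\vartheta=-V$. The drift of $\Psi(h_t,Z_t)$ is $(\beta+\eta h)\Psi-\theta(1-h)V(h,h,z)$. Integration by parts gives $\int_m^hyV\,dy=mU+\int_m^hU(h,y,z)\,dy$. So by Lemma \ref{l:cons}, the drift of $\Phi^\vartheta(x^0_t,Z_t)$ is
\[
-F+(\beta+\eta m)\Phi^\vartheta+\eta\int_m^h\Phi^\vartheta(h,y,z)\,dy-P .
\]

Along an adapted solution of \eqref{e:ode}, the drift has the additional term $-\vartheta a(h-m)V$. To see this, split time into short steps. On a step of length $\Delta t$, the withdrawn share exceeds the quiet path by $\int\vartheta a(h-m)ds+O(\Delta t^2)$, and $\partial_m\Phi^\vartheta=-V$ is bounded and uniformly continuous.

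Now $-P-\vartheta a(h-m)V\le0$, with equality in equilibrium. Discounting at rate $\beta+\eta m$ gives $\Phi^\vartheta=\cM_\vartheta\Phi^\vartheta$, and $m^\vartheta$ attains the supremum.

\step{2} \emph{Contraction.} Let $\lambda=2\eta/\beta_{\min}$ and $\|\Phi\|_*=\sup e^{\lambda m}|\Phi|$, a norm equivalent to $\|\cdot\|$. Since $m_t\ge m$, we have $\eta\int_{m_t}^{h_t}|\Phi|\,dy\le(\eta/\lambda)e^{-\lambda m}\|\Phi\|_*$. Hence, for every $\vartheta\le\infty$,
\[
\|\cM_\vartheta\Phi-\cM_\vartheta\Phi'\|_*\le\tfrac12\|\Phi-\Phi'\|_* .
\]

\step{3} \emph{Tracking.} Given an adapted feasible $(m_t)$, let $\tilde m$ solve $\dot{\tilde m}=\nu(1-\tilde m)+\vartheta(m-\tilde m)$ with $\tilde m_0=m_{0-}$. Then $d(m-\tilde m)\ge-(\nu+\vartheta)(m-\tilde m)dt$, so $\tilde m\le m\le h$. Thus $\tilde m$ is $\vartheta$-feasible, with $a=(m-\tilde m)/(h-\tilde m)$ and $0/0=0$. Integrating its equation gives $\int_0^\infty(m_t-\tilde m_t)dt\le1/\vartheta$. Substituting in \eqref{e:M},
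\[
0\le\cM_\infty\Phi-\cM_\vartheta\Phi\le C(1+\|\Phi\|)/\vartheta .
\]
With Step 2, this gives $\|\Phi^\vartheta-\Phi^{\vartheta'}\|\le C(1/\vartheta+1/\vartheta')$. So $\Phi^\vartheta$ converges uniformly to a bounded continuous $\Phi^*$ with $\Phi^*=\cM_\infty\Phi^*$. By Step 2 there is no other such function.

\step{4} \emph{Convergence.} Let $b$ be a limit point of $b^\vartheta$ in $\cK$ as $\vartheta\to\infty$. By Lemma \ref{l:limit} it is an equilibrium threshold, and
\[
\int_m^hW^b(h,y,z)\,dy=\Phi^*(h,m,z)-\Phi^*(h,h,z).
\]
This determines the continuous function $W^b$, and hence $b$. So $b^\vartheta$ has a single limit point $b^*$. Lemmas \ref{l:limit} and \ref{l:flow}(i) give (i). Passing to the limit in the payoff of $m^\vartheta$ in \eqref{e:M} completes (ii).

\step{5} \emph{The limit is not $\lb$.} The functions $V_{0,k}$ satisfy $\cL V_{0,k}-qV_{0,k}+f=-kV_{0,k}^-$ in distributions, and the right side is uniformly bounded. So $\cL\lV-q\lV+f$ is a bounded function. It equals $0$ above $\lb$ and $f$ below $\lb$.

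Suppose that $b^*=\lb$. Let $P^*$ be a weak-$*$ limit point of $P$ as $\vartheta\to\infty$. Then $0\le P^*\le C(h-m)$, and $P^*=0$ above $\lb$. By \eqref{e:cons}, $\partial_mP^*=f\one\{z<\lb(m)\}$. For $\lb(0)<z<\lb(h)$, let $y(z)\in(0,h)$ solve $\lb(y)=z$. For almost every such $(h,z)$, the function $P^*$ vanishes at $m=y(z)$ and at $m=h$. Therefore
\[
0=\int_{y(z)}^hf(z,y)\,dy=\big(h-y(z)\big)\,f\Big(z,\frac{y(z)+h}{2}\Big).
\]
For fixed $z$ this can hold for at most one $h$, because $\eta>0$. This is a contradiction. So $b^*\ne\lb$, and Proposition \ref{p:free}(iii) completes (iii). \qed

\subsection{Proof of Proposition \ref{p:rate}}

Put $\eps=\vartheta^{-1/2}$. Take finite intensities $\vartheta_1,\vartheta_2\ge\vartheta$, with thresholds $b_i$ and functions $V_i,U_i,P_i$. Label them so that $c:=\|b_1-b_2\|=\max(b_1-b_2)$. We show that $c\le C\eps$.

Let $L$ be a Lipschitz constant for $\cK$ in the maximum norm. Within distance $\eps$ of a maximizer of $b_1-b_2$, choose $x=(h,m)$ with $\chi=h-m\ge\eps$. Then
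\begin{equation}\label{e:touch}
b_1\le b_2+c\ \text{ on }\cD,\qquad b_2(x)+c\le b_1(x)+2L\eps .
\end{equation}
Let $\Delta(x',z)=V_1(x',z+c)-V_2(x',z)$ for $x'\in\cD$. By \eqref{e:pos} and Lemma \ref{l:gain},
\begin{equation}\label{e:Delta}
\Delta\ge-C\eps^2\ \text{ everywhere},\qquad\Delta(x',z)\ge c_1c\,\big(z-b_2(x')\big)^+-C\eps^2\ \text{ for $z$ below a fixed bound}.
\end{equation}
Define $w(t,z)=\int_{m^0_t}^{n_t}\Delta(h_t,y,z)\,dy$. The interval of integration has length $\chi e^{-\nu t}$, and $h_t-n_t\le\theta t$. We estimate $w(0,z)$ at $z=b_2(x)+\eps$ from both sides.

\step{1} \emph{Lower estimate.} Start $Z$ at this $z$. Let $T=\chi^2\in[\eps^2,1]$ and $\tau=\tau_{b_2}\wedge T$. Before $\tau$, both $P_2(x^0_t,Z_t)$ and $P_1(x^0_t,Z_t+c)$ vanish, by \eqref{e:touch}. By \eqref{e:strip}, the drift of $w(t,Z_t)$ is then
\[
\int_{m^0_t}^{n_t}\Big[\big(\beta(Z_t+c)+\eta y\big)\Delta-\big(\beta(Z_t)-\beta(Z_t+c)\big)(1+V_2)\Big]dy+E_t,
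\]
where $E_t=P_1(h_t,n_t,Z_t+c)-P_2(h_t,n_t,Z_t)$. By \eqref{e:bounds} and \eqref{e:Delta}, this is at most $\bar qw+C\chi\eps^2+E_t^+$. Hence
\begin{equation}\label{e:low}
w(0,z)\ge\E\big[e^{-\bar q\tau}w(\tau,Z_\tau)\big]-C\chi\eps^2-\E\int_0^\tau E_t^+dt .
\end{equation}

Let $\xi_t=b_1(h_t,n_t)-c$, so that $\xi_t\le b_2(h_t,n_t)$. If $Z_t\ge\xi_t$, then $E_t\le0$. Otherwise Lemma \ref{l:queue} applies to both terms of $E_t$. Since $f$ is increasing in $z$, it gives
\[
E_t^+\le Ct\Big(\eps+e^{-|\xi_t-Z_t|/(C\eps)}\Big).
\]
The time $\tau$ is at most the hitting time of the constant level $b_2(x)$. The first two bounds in \eqref{e:kill}, with $d=\eps$, give
\[
\E[E_t^+;\tau>t]\le Ct\Big(\frac{\eps^2}{\sqrt t}+\frac{\eps^2}{t}\Big)\le C\eps^2 .
\]
So the last integral in \eqref{e:low} is at most $C\eps^2T\le C\chi\eps^2$.

Choose a constant $\ell$ with $b_2(x^0_t)\le b_2(x)+\ell t$. By the third bound in \eqref{e:kill}, with probability at least $c_1\eps/\chi$ the process $Z$ stays above this line until $T$ and ends between $\chi$ and $2\chi$ above it. On that event $\tau=T$. Moreover, $Z_T-b_2(h_T,y)\ge\chi/2$ for all $y$ in a subinterval of $[m^0_T,n_T]$ of length $\chi\min(e^{-\nu},1/(2L))$. By \eqref{e:Delta}, $w(T,Z_T)\ge c_1c\chi^2-C\chi\eps^2$ on that event, and $w\ge-C\chi\eps^2$ always. Therefore
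\begin{equation}\label{e:low2}
w(0,z)\ge c_1c\,\chi\eps-C\chi\eps^2 .
\end{equation}

\step{2} \emph{Upper estimate.} By \eqref{e:touch} and \eqref{e:pos},
\[
w(0,z)=U_1(x,z+c)-U_2(x,z)\le U_1\big(x,b_1(x)+(2L+1)\eps\big)+C\chi\eps^2 .
\]
Now start $Z$ at $b_1(x)$, and let $u(t,\cdot)=\int_{m^0_t}^{n_t}V_1(h_t,y,\cdot)dy$. Then $u(0,b_1(x))\le0$, because $b_1$ is nondecreasing in $m$. By \eqref{e:strip}, the drift of $u(t,Z_t)$ is bounded by $C(\chi+t)$. Since $V_1$ is Lipschitz, the substitution $y\mapsto y^0_t$ gives $|u(t,\cdot)-U_1(x,\cdot)|\le C\chi t$. Taking $t=\eps^2\le\chi$, we obtain
\[
\E\,U_1(x,Z_{\eps^2})\le C\chi\eps^2 .
\]
The function $U_1(x,\cdot)$ is nondecreasing and at least $-C\chi\eps^2$. The event $Z_{\eps^2}\ge b_1(x)+(2L+1)\eps$ has probability at least $c_1$. It follows that $U_1(x,b_1(x)+(2L+1)\eps)\le C\chi\eps^2$, and so $w(0,z)\le C\chi\eps^2$.

Comparing with \eqref{e:low2} gives $c\le C\eps$. The first bound in \eqref{e:Delta} holds for either labeling, because it uses only $b_1\le b_2+c$. With the Lipschitz bound in $z$, it gives $\|V_1-V_2\|\le C\eps$. Take one intensity equal to $\vartheta$ and let the other tend to infinity. This proves both upper bounds.

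\step{3} \emph{The rate is attained.} At $x=(1,1)$ every flow is identically $1$. Let $v=\lV(1,\cdot)$ and $\xi=\lb(1,1)=b^*(1,1)$. Let $v_\vartheta=V^\vartheta(1,1,\cdot)\le v$ and $\xi_\vartheta=b^\vartheta(1,1)\ge\xi$. The function $v_\vartheta$ solves $\cA v_\vartheta-qv_\vartheta+f+\vartheta v_\vartheta^-=0$, so it is $C^2$ with $|v''_\vartheta|\le C$. By Proposition \ref{p:free}(iii), $v(\xi+d)\le Cd^2$ for $d\ge0$.

We have $f(\xi,1)<0$. Otherwise $f(\cdot,1)$ would be positive above $\xi$, and \eqref{e:kill} would give $v(\xi+d)\ge c_1d$ for small $d$. So for large $\vartheta$, $f(z,1)\le-c_1$ for all $z\le\xi_\vartheta$. In \eqref{e:below} we now have $Y_\tau=0$, and therefore
\[
v_\vartheta(\xi_\vartheta-d)\le-c_1\,\frac{1-\E e^{-(\vartheta+\bar q)\tau}}{\vartheta+\bar q}\le-c_1\,\frac{1-e^{-d/(C\eps)}}{\vartheta+\bar q}.
\]
Letting $d\downarrow0$ gives $v'_\vartheta(\xi_\vartheta)\ge c_1\eps$. Hence, for all $d>0$,
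\[
c_1\eps d-Cd^2\le v_\vartheta(\xi_\vartheta+d)\le v(\xi_\vartheta+d)\le2C(\xi_\vartheta-\xi)^2+2Cd^2 .
\]
Choosing $d=c_1\eps/(6C)$ shows that $\xi_\vartheta-\xi$ is at least a positive constant times $\eps$. \qed

\subsection{Proof of Proposition \ref{p:stefan}}

\step{1} \emph{The slope.} By Lemma \ref{l:fixed}(ii), $b^*$ and $V^*$ are Lipschitz. Above the threshold, $w(t,z)=V^*(x^0_t,z)$ is a classical solution of $(\partial_t+\cA-q)w+f=0$, as in the proof of Proposition \ref{p:free}. Its first derivatives are bounded, so $|\partial_{zz}V^*|\le C$ on $\{z>b^*\}$. Hence $S$ exists, and
\begin{equation}\label{e:taylor}
\big|V^*(x,b^*(x)+d)-S(x)d\big|\le Cd^2\qquad\text{for }d\ge0 .
\end{equation}
So $S$ is a uniform limit of continuous functions and is continuous.

\step{2} \emph{The boundary condition.} By Lemma \ref{l:queue} and $F=(h-m)f(z,(h+m)/2)$, the functions $P$ converge boundedly, off the graph of $b^*$, to $-F\one\{z<b^*\}$. Passing to the limit in \eqref{e:cons} gives
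\[
\cL V^*-qV^*+f=\partial_m\big(-F\one\{z<b^*\}\big).
\]
Let $\Gamma$ be the measure $\varphi\mapsto\int_\cD\varphi(x,b^*(x))dx$, and let $\Lambda(x)=-F(x,b^*(x))$. Since $P\ge0$, we have $\Lambda\ge0$. The left side is $\frac{\sigma^2}{2}S\,\Gamma$ plus a bounded function. The right side is $\Lambda\,\partial_mb^*\,\Gamma$ plus a bounded function. Comparing singular parts,
\begin{equation}\label{e:ae}
\tfrac{\sigma^2}{2}S=\Lambda\,\partial_mb^*\quad\text{almost everywhere on }\cD .
\end{equation}
By continuity, $0\le S\le C\Lambda$ everywhere. In particular, $S=0$ when $m=h$.

Suppose that $m<h$ and $\Lambda(x)=0$. Then $f(b^*(x),m)>f(b^*(x),(h+m)/2)=0$. As in Step 4 of the proof of Proposition \ref{p:free}, \eqref{e:hopf} gives $S(x)>0$, which contradicts $S\le C\Lambda$. So $\Lambda>0$ on $\{m<h\}$. There, the weak derivative $\partial_mb^*=\sigma^2S/(2\Lambda)$ is continuous. It is therefore a classical derivative, and \eqref{e:ae} holds at every point with $m<h$.

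\step{3} \emph{Positivity.} Suppose that $S(h,m)=0$ with $m<h$. Then $\partial_mb^*(h,m)=0$, so $b^*(h,m+d)=b^*(h,m)+o(d)$. Fix $\alpha>0$ and take $z=b^*(h,m)+\alpha d$. Lemma \ref{l:gain} with $c=0$, together with \eqref{e:taylor}, gives
\[
c_1d\,\big(\alpha d-o(d)\big)\le V^*(h,m,z)-V^*(h,m+d,z)\le C\alpha^2d^2 .
\]
For $\alpha<c_1/C$ this fails as $d\downarrow0$. Thus $S>0$ and $\partial_mb^*>0$ on $\{m<h\}$, which proves \eqref{e:stefan}.

Finally, let $m<h$. Then $b^*(h,m)<b^*(h,h)\le\ub(h,h)=\ub(h,m)$. The function $V^*(h,m,\cdot)$ is dominated by $\lV(m,\cdot)$ and by $V^*(m,m,\cdot)$, and each of these has zero slope at its own threshold. If $b^*(h,m)$ were equal to either of those thresholds, then $S(h,m)$ would be zero. Hence $b^*(h,m)>\lb(h,m)$ and $b^*(h,m)>b^*(m,m)$. \qed

\end{document}
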